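# A short algebraic proof of the automorphism invariance of essential normality on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Ding proved that $p$-essential normality of Hilbert modules is invariant under automorphisms of a bounded symmetric domain. We deduce both of Ding's main theorems from three polynomial identities and one commutant argument. The identities are proved directly, without Jordan theory. The proof uses no integral formula for the functional calculus and no Schatten norm, and it works modulo every two-sided operator ideal.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded symmetric domain in its standard realization, as in [D]. We use only that $\Omega$ is the open unit ball of a norm and that its group $G=\operatorname{Aut}(\Omega)$ of biholomorphic automorphisms acts transitively. Irreducibility is not assumed.

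Let $H$ be a Hilbert space and let $\mathcal J$ be a two-sided ideal of $B(H)$, not necessarily closed. Call a commuting tuple $A=(A_1,\dots,A_n)$ **$\mathcal J$-normal** if
$$[A_i,A_j^*]\in\mathcal J\qquad\text{for all } i,j.$$
When $\mathcal J$ is the Schatten class $\mathcal L^p$, this is $p$-essential normality. As usual, $\mathcal L^\infty$ denotes the compact operators.

### The theorems

For irreducible $\Omega$ and $\mathcal J=\mathcal L^p$, $1\le p\le\infty$, the following statements give Theorems 1 and 2 of [D].

**Theorem 1.** *Let $S$ be a commuting $n$-tuple of bounded operators on a Hilbert space. Suppose that $\widehat S=cS+d$, where $c>0$ and $d\in\mathbb C^n$, has Taylor spectrum in $\overline\Omega$. For every $\phi\in G$, the following are equivalent:*

1. *$S$ is $\mathcal J$-normal.*
2. *$\widehat S$ is $\mathcal J$-normal.*
3. *$\phi(\widehat S)$, defined by the Taylor functional calculus, is $\mathcal J$-normal.*

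Taking $S$ to be the compression of a Hilbert module to a quotient gives [D, Theorem 1]. Taking its restriction to a submodule gives [D, Corollary 3.8]. The proof also shows that $\phi$ extends holomorphically across $\partial\Omega$, so that (3) makes sense.

For the second theorem, let $\mathcal H$ be a weighted Bergman space on $\Omega$. Let $M\subset\mathcal H$ consist of the functions vanishing on a given analytic variety. Write $T_f$ for multiplication by $f$, and $S_f=P_{M^\perp}T_f|_{M^\perp}$ for its compression.

As in [D], the pullback $\phi^*\mathcal H=\{f\circ\phi:f\in\mathcal H\}$ carries the pulled-back norm $\|f\circ\phi\|=\|f\|_{\mathcal H}$. Its coordinate functions are denoted by $w_i$. We transport ideals between the two spaces by the unitary map $f\mapsto f\circ\phi$.

**Theorem 2.** *For every $\phi\in G$, the following are equivalent:*

1. *$(S_{z_1},\dots,S_{z_n})$ is $\mathcal J$-normal on $M^\perp$.*
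2. *$(S_{\phi_1},\dots,S_{\phi_n})$ is $\mathcal J$-normal on $M^\perp$.*
3. *$(S_{w_1},\dots,S_{w_n})$ is $\mathcal J$-normal on $\phi^*(M^\perp)$.*

### Previous proofs

Earlier invariance results are due to Salinas [S, Corollary 3.2], for Bergman modules and $p=\infty$, and to Kennedy and Shalit [KS, Theorem 2.1], for certain linear maps between homogeneous varieties in the ball. In the generality of Ding's theorems, the only proofs I know are those in [D].

Ding proves Theorem 1 by first deriving an integral formula for the Taylor calculus from the Faraut–Korányi expansion of the reproducing kernel. Following an idea of Connes [Co], commutators are then integrated in $\mathcal L^p$. A separate dilation argument handles spectra that meet $\partial\Omega$, and the converse uses Putinar's composition theorem [P].

Ding's proof of Theorem 2 is separate and algebraic. It factors $\phi$ into a linear map and a Möbius map, takes the rational form of the latter from Jordan theory, and expands commutators of quotients.

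### What is new

We obtain both theorems as immediate cases of one statement, which has no spectral or continuity hypothesis. Let $\mathbb C[z,\phi]$ be the unital algebra of functions on $\Omega$ generated by $z_1,\dots,z_n,\phi_1,\dots,\phi_n$.

**Theorem A.** *Let $\phi\in G$ and let $\rho:\mathbb C[z,\phi]\to B(H)$ be any unital algebra homomorphism. Then $(\rho(z_i))_{i=1}^n$ is $\mathcal J$-normal if and only if $(\rho(\phi_i))_{i=1}^n$ is $\mathcal J$-normal.*

The reason is that the two tuples have the same commutant modulo $\mathcal J$. This treats both implications at once and removes all the analytic steps listed above. It also makes the Jordan theory, the factorization and the commutator expansions unnecessary. Since the ideal needs no norm, Theorem 1 extends to $0<p<1$, to weak Schatten ideals and to the finite-rank operators.

The ingredients have classical antecedents. Rationality is already used in Ding's proof of Theorem 2. Writing an automorphism with "denominator" $(\phi')^{-1}$ and "numerator" $(\phi')^{-1}\phi$ is an idea of Koecher [K]; see also [L]. Exploiting the circle action goes back to H. Cartan. The contribution here is the short, unified proof.

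### Results used without proof

The proofs of Theorems A, 1 and 2 quote only two classical facts.

**(C)** (H. Cartan; see [N, Chapter 9].) The automorphism group of a bounded domain in $\mathbb C^n$, with the compact-open topology, is a finite-dimensional real Lie group acting smoothly on the domain.

**(T)** (Taylor [T].) If an open set $U\subset\mathbb C^n$ contains the Taylor spectrum of a commuting tuple $A$, then the functional calculus $f\mapsto f(A)$ is a unital algebra homomorphism $\mathcal O(U)\to B(H)$ sending $z_i$ to $A_i$.

Fact (T) is not used for Theorem A or Theorem 2. It enters Theorem 1 because the statement refers to that calculus.

## 2. Three polynomial identities

Write $\phi'(z)$ for the complex Jacobian matrix of $\phi$.

**Lemma.** *For every $\phi\in G$, the function $q=1/\det\phi'$ and the map $u=q\phi$ are polynomial.*

*Proof.* By (C), the generators
$$X(z)=\frac{d}{dt}\Big|_{t=0}g_t(z)$$
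of the one-parameter subgroups $(g_t)$ of $G$ span a finite-dimensional complex vector space $V$ of holomorphic maps $\Omega\to\mathbb C^n$. The orbit map of a transitive Lie group action is a submersion, so
$$\{X(0):X\in V\}=\mathbb C^n.\tag{1}$$
Differentiating $h^{-1}\circ g_t\circ h$ at $t=0$ and extending linearly shows that, for every $h\in G$,
$$X\in V\quad\Longrightarrow\quad (h')^{-1}\,(X\circ h)\in V.\tag{2}$$

Take $h(z)=e^{it}z$ in (2). We see that the circle acts on $V$ by $X(z)\mapsto X(e^{it}z)$. Hence $V$ has a basis of eigenvectors, each satisfying $X(e^{it}z)=e^{ikt}X(z)$ for some integer $k$. Comparing Taylor series at $0$ shows that such an $X$ is a homogeneous polynomial map of degree $k$. Thus every element of $V$ is polynomial.

The basis elements of positive degree vanish at $0$. By (1), those of degree zero must therefore span $\mathbb C^n$, so $V$ contains all constant maps. It also contains the identity map, because $z\mapsto iz$ generates the rotations.

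Now apply (2), with $h=\phi$, to the constant maps and to the identity map. It follows that the matrix $D=(\phi')^{-1}$ and the vector $D\phi$ have polynomial entries. Hence
$$q=\det D\qquad\text{and}\qquad u=\operatorname{adj}(D)\,(D\phi)$$
are polynomial, where $\operatorname{adj}$ denotes the adjugate matrix. ∎

Let $\tilde q,\tilde u$ be the polynomials that the lemma associates with $\phi^{-1}$. On $\Omega$ we have
$$
q(z)\,\phi(z)=u(z),\qquad
\tilde q(\phi(z))\,z=\tilde u(\phi(z)),\qquad
q(z)\,\tilde q(\phi(z))=1.
\tag{3}
$$
The first two identities are the definitions of $u$ and $\tilde u$. The third is the chain rule for $\phi^{-1}\circ\phi=\mathrm{id}$.

The polynomial $\tilde q$ is bounded on $\Omega$, so the third identity bounds $|q|$ away from zero there. Consequently,
$$q\ \text{has no zero on }\overline\Omega.\tag{4}$$

## 3. Proofs of the theorems

**Proof of Theorem A.** We may assume $\mathcal J\ne B(H)$. The ideal $\mathcal J$ is closed under adjoints: if $Y=W|Y|$ is a polar decomposition, then $Y^*=W^*YW^*$. So $B(H)/\mathcal J$ is a unital $*$-algebra.

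Let $a_i$ and $b_i$ be the classes of $\rho(z_i)$ and $\rho(\phi_i)$ in this algebra. By (3), the elements $q(a)$ and $\tilde q(b)$ are inverses of each other, and
$$b_i=q(a)^{-1}u_i(a),\qquad a_i=\tilde q(b)^{-1}\tilde u_i(b).$$
Anything that commutes with an invertible element also commutes with its inverse. Hence an element commutes with all the $a_i$ if and only if it commutes with all the $b_i$. Reading each condition for all $i,j$, we obtain
$$
[a_i,a_j^*]=0
\iff [b_i,a_j^*]=0
\iff [a_j,b_i^*]=0
\iff [b_j,b_i^*]=0,
$$
where the middle step takes adjoints. ∎

**Proof of Theorem 1.** Statements 1 and 2 are equivalent because
$$[\widehat S_i,\widehat S_j^*]=c^2[S_i,S_j^*].$$
Since $\phi=u/q$, we have $\mathbb C[z,\phi]\subset\mathbb C[z,1/q]\subset\mathcal O(U)$, where $U=\{q\ne0\}$. By (4), $U$ contains $\overline\Omega$. Thus (T) gives a unital homomorphism $\rho(f)=f(\widehat S)$ on $\mathbb C[z,\phi]$. Theorem A shows that statements 2 and 3 are equivalent. ∎

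**Proof of Theorem 2.** Put $\psi=\phi^{-1}$. Every $f\in\mathbb C[z,\phi,\psi]$ is bounded and holomorphic on $\Omega$, so
$$T_f\text{ is bounded on }\mathcal H\quad\text{and}\quad T_fM\subset M.\tag{5}$$
These operators are block triangular with respect to $M\oplus M^\perp$. Hence $f\mapsto S_f$ is a unital homomorphism. Apply Theorem A to $\phi$ and then to $\psi$. It shows that if one of the tuples $S_z,S_\phi,S_\psi$ is $\mathcal J$-normal, then all three are.

The unitary map $f\mapsto f\circ\phi$ takes $M^\perp$ onto $\phi^*(M^\perp)$, and it takes $\psi_i f$ to $w_i\,(f\circ\phi)$. So $S_\psi$ is unitarily equivalent to the tuple in statement 3. ∎

This completes the proof of both main theorems of [D].

## 4. Other function spaces and arbitrary submodules

Ding extends Theorem 2 to the spaces $H^2_\lambda(\Omega)$ on an irreducible domain, with $\lambda$ in the continuous Wallach set, and to restrictions in place of compressions [D, Theorem 5.6 and Corollary 5.8]. These spaces include the Hardy and Drury–Arveson spaces. Our argument covers these extensions, and it does not require $M$ to come from a variety.

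**Proposition.** *Let $\mathcal H$ be a Hilbert space of holomorphic functions on $\Omega$. Suppose that the coordinate multipliers are bounded and that their Taylor spectrum lies in $\overline\Omega$. Then Theorem 2 holds for every closed subspace $M\subset\mathcal H$ invariant under these multipliers. It also holds with $M^\perp$ replaced by $M$ and compressions replaced by restrictions.*

The hypothesis holds for the spaces $H^2_\lambda(\Omega)$ just mentioned. Indeed, Arazy and Zhang [AZ, Theorem 4.1] show that their coordinate multipliers are bounded, with Taylor spectrum $\overline\Omega$. Ding uses the same result for this extension.

*Proof.* The proof of Theorem 2 used only (5), and it applies equally to the other diagonal block $f\mapsto T_f|_M$. Since $\phi=u/q$, and similarly for $\psi$, it suffices to prove (5) for $f=1/q$, where $q$ is any polynomial without zeros on $\overline\Omega$.

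For $0\le t\le1$, let $R_t$ be multiplication by $q(tz)$. This polynomial has no zero on $\overline\Omega$, so $R_t$ is invertible by (T). Its inverse is necessarily multiplication by $1/q(tz)$.

The path $t\mapsto R_t$ is norm continuous. It lies in the norm-closed unital algebra $\mathcal B$ of operators leaving $M$ invariant. Consider
$$E=\{t\in[0,1]:R_t^{-1}\in\mathcal B\}.$$
This set is open in $[0,1]$ by the Neumann series and closed by continuity of inversion. It contains $0$ because $R_0=q(0)I$. Hence $E=[0,1]$, and $T_{1/q}=R_1^{-1}$ leaves $M$ invariant. ∎

## References

[AZ] J. Arazy and G. Zhang, *Homogeneous multiplication operators on bounded symmetric domains*, J. Funct. Anal. **202** (2003), 44–66.

[Co] A. Connes, *Non-commutative differential geometry*, Publ. Math. Inst. Hautes Études Sci. **62** (1985).

[D] L. Ding, *The biholomorphic invariance of essential normality on bounded symmetric domains*, arXiv:2206.05739.

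[KS] M. Kennedy and O. Shalit, *Essential normality and the decomposability of algebraic varieties*, New York J. Math. **18** (2012), 877–890.

[K] M. Koecher, *An Elementary Approach to Bounded Symmetric Domains*, Rice University, 1969.

[L] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, University of California, Irvine, 1977.

[N] R. Narasimhan, *Several Complex Variables*, University of Chicago Press, 1971.

[P] M. Putinar, *The superposition property for Taylor's functional calculus*, J. Operator Theory **7** (1982), 149–155.

[S] N. Salinas, *The $\bar\partial$-formalism and the $C^*$-algebra of the Bergman $n$-tuple*, J. Operator Theory **22** (1989), 325–343.

[T] J. L. Taylor, *The analytic-functional calculus for several commuting operators*, Acta Math. **125** (1970), 1–38.
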